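\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\LARGE\bf Quasi-normality induced by omitted algebraic curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $K\subset\C^2$ be an algebraic curve and $k\ge1$. We determine exactly when the holomorphic functions $f$ for which $(f,f^{(k)})$ omits $K$ form a quasi-normal family. The only exceptions are the unions of lines through a point of the $x$-axis and the curves with a single, non-vertical point at infinity. The same criterion holds for meromorphic functions whenever $K$ avoids the vertical point at infinity. The proofs combine rescaling with Rad\'o's theorem.
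\end{abstract}

\section{Introduction and statement of results}

Many normality criteria require the pair $(f,f^{(k)})$ to stay out of a given subset of $\C^2$. In Marty's theorem $k=1$, and the forbidden set is a region $|y|>C(1+|x|^2)$. Grahl, Nevo and their coauthors have studied regions of this kind, and their complements, for arbitrary $k$. For instance, the inequality $|f^{(k)}|\ge C(1+|f|^\alpha)$ forces normality if $\alpha>1$ \cite{CNP}. For $\alpha=1$ only a weaker property survives.

A family of meromorphic functions on a domain $D$ is {\it quasi-normal} if every sequence in it has a subsequence that converges spherically and locally uniformly outside a discrete set. Here and below, a discrete set has no accumulation point in the domain. We write $\Delta(z,r)$ for an open disk, $\Rightarrow$ for locally uniform convergence, and $A\asymp B$ if $A/B$ lies between two positive constants.

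\begin{known}\label{A}
Let $k\ge1$ and $C>0$. The following families are quasi-normal:
\begin{itemize}
\item[(a)] {\rm(\cite{GN}; for $k=1$, \cite{LNP})} the meromorphic functions on $D$ satisfying $|f^{(k)}|\ge C(1+|f|)$;
\item[(b)] {\rm(\cite{GMN})} the holomorphic functions on $D$ satisfying $|f^{(k)}|\le C(1+|f|)$.
\end{itemize}
\end{known}

In an older group of results the forbidden set is much thinner, namely an algebraic curve.

\begin{known}\label{B}
Each of the following conditions implies normality for a family of holomorphic functions:
\begin{itemize}
\item[(a)] $f\ne0,1$ {\rm(Montel)}, or $f\ne0$ and $f^{(k)}\ne1$ {\rm(Miranda \cite{Mi})};
\item[(b)] $f^{(k)}-af^n\ne b$, where $a\ne0$ and $n\ge2$ {\rm(\cite{Dr,CH,Gr})};
\item[(c)] $f^nf^{(k)}\ne1$, where $n\ge1$, and all zeros of $f$ have multiplicity at least $k$ {\rm(\cite{PZ})}.
\end{itemize}
\end{known}

Each of these results concerns a curve of a special shape; see \cite{Za} for a survey and \cite{Gt} for recent related work. The question behind them is which curves give a compactness theorem at all. For quasi-normality of holomorphic families we answer it completely, with no assumption on multiplicities.

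Fix $k\ge1$. Let $K=\{R=0\}\subset\C^2$, where $R(x,y)$ is a non-constant polynomial without repeated factors. We say that $f$ {\it omits} $K$ if $(f(z),f^{(k)}(z))\notin K$ whenever $z$ is not a pole of $f$. Let $\Ha_k(K,D)$ and $\Ma_k(K,D)$ be the families of holomorphic and of meromorphic functions on $D$ that omit $K$.

The {\it points at infinity} of $K$ are the directions $[x:y]$ in which the top homogeneous part of $R$ vanishes. Let $V=[0:1]$ be the vertical direction. Thus $V\notin K$ means that $\deg_yR=\deg R$.

\begin{defn}
The curve $K$ is {\bf exceptional} if
\begin{itemize}
\item[(E1)] $K$ is a union of lines through one point $(c,0)$, or
\item[(E2)] $K$ has exactly one point at infinity, and this point is not $V$.
\end{itemize}
\end{defn}

\begin{thm}\label{holo}
If $K$ is not exceptional, then $\Ha_k(K,D)$ is quasi-normal for every domain $D$. If $K$ is exceptional, then $\Ha_k(K,D)$ is not quasi-normal for any bounded domain $D$.
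\end{thm}

\begin{thm}\label{mero}
If $V\notin K$, then Theorem \ref{holo} holds with $\Ma_k(K,D)$ in place of $\Ha_k(K,D)$.
\end{thm}

The negative statements come from two examples. We may assume that $0\in D$. In case (E1), the functions $c+e^{nz}$ omit $K$ for large $n$. In case (E2), the top part of $R$ is $\gamma(y-ax)^m$. Choose $\lambda$ with $\lambda^k=a$ and put
\begin{equation}\label{ex}
f_n(z)=T_n(e^{nz}-e^{\lambda z}).
\end{equation}
For fixed $n$ we have $R(f_n,f_n^{(k)})=\gamma T_n^m(n^k-a)^me^{mnz}+O(T_n^{m-1})$ on $D$. So for large $n$ we can choose $T_n\ge1$ such that $|R(f_n,f_n^{(k)})|\ge n$. In both examples no subsequence is normal at any point of the imaginary axis in $D$.

The region forbidden in Theorem \ref{A}(a) contains the two lines $y=C/2$ and $y=Cx/2$. Theorem \ref{mero} shows that it suffices to omit these lines, or any other non-exceptional curve avoiding $V$, such as the conic $y^2=x^2+x$. We also obtain a classification of polynomial differential inequalities.

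\begin{cor}
Let $R$ be any non-constant polynomial, $C>0$, and $D$ a bounded domain. The holomorphic functions on $D$ with $|R(f,f^{(k)})|\ge C$ form a quasi-normal family if and only if the top homogeneous part of $R$ is not of the form $\gamma(y-ax)^m$. If $\deg_yR=\deg R$, the same is true for meromorphic functions.
\end{cor}

Indeed, these functions omit the curve $\{R=0\}\cup\{R=C/2\}$, which is disconnected and hence not of type (E1). The converse follows from \eqref{ex}.

In many cases the proof yields normality.

\begin{thm}\label{normal}
Let $K$ be non-exceptional and $V\in K$. Then $\Ha_k(K,D)$ is normal if $k=1$, or if $K$ contains a vertical line, or if $V$ is the only point at infinity of $K$.
\end{thm}

If $V\notin K$, then $K$ lies in a region $|y|\le C(1+|x|)$. For large $n$ the functions $nz^k$ then omit $K$ on a small disk about $0$, so normality fails. Hence for $k=1$ the classification of normality is complete as well. For $k\ge2$, the polynomials of degree less than $k$ omit every curve $x^py^q=1$ with $p,q\ge1$. Theorem \ref{holo} shows that dropping the multiplicity condition in Theorem \ref{B}(c) turns normality into quasi-normality.

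These results are not instances of Bloch's principle in its literal form. For $k=1$, the function $\sin z$ omits the non-exceptional curve $x^2+y^2=2$ in the whole plane.

We do not classify the curves through $V$ for meromorphic functions, and there the answer must be different. For $k=2$ and a Weierstrass function $\wp$ with $g_2\ne0$, the functions $f_n=6n^2\wp(nz)$ satisfy $f_n''-f_n^2=-3g_2n^4$. They omit the parabola $y=x^2$ but are not quasi-normal.

Theorem \ref{A} is used in the proof of Theorem \ref{mero} to dispose of some degenerate cases. The main new step is to show that a function which nearly solves $R(f,f^{(k)})=0$ on a very small disk keeps doing so up to a fixed scale.

\section{Some lemmas}

We pass to subsequences without changing notation, and $C$ denotes constants that may vary. Hurwitz's theorem is used in the form that a limit of zero-free holomorphic functions is zero-free or identically zero. We also need three elementary remarks.

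First, consider a convergence property that is inherited by subsequences. By a diagonal argument we may assume that on each rational disk it either holds for the whole sequence or fails for every subsequence. So we may speak of the {\it maximal domain} around a given point on which it holds. The same argument shows that quasi-normality follows once every sequence has, near any given point $z_0$, a subsequence converging outside a discrete set.

Second, a quasi-normal family of holomorphic functions that omit a common value is normal, by the maximum principle.

Third, suppose that $|u^{(k)}|\le C(1+|u|)$ along a path of bounded length. By Gronwall's inequality, $1+\sum_{j<k}|u^{(j)}|$ changes along this path by at most a bounded factor.

\begin{lem}[Zalcman--Pang; see \cite{Za}]\label{ZP}
Let $\{f_n\}$ be a sequence of meromorphic functions that is not normal at $z_0$. Suppose that all zeros have multiplicity at least $l$ and all poles have multiplicity at least $j$, where $l=\infty$ or $j=\infty$ if there are none. Let $-j<\alpha<l$. Then, along a subsequence, there are $z_n\to z_0$ and $\rho_n\to0^+$ such that
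$$\rho_n^{-\alpha}f_n(z_n+\rho_n\zeta)\Rightarrow g(\zeta)\quad\text{in }\C,$$
where $g$ is non-constant and has bounded spherical derivative. If $g$ is entire, its order is at most $1$ {\rm\cite{CluHay}}.
\end{lem}

\begin{lem}\label{classical}
The following classical results hold.
\begin{itemize}
\item[(a)] {\rm(Montel; \cite[Appendix]{Sc})} Let $f_n$ be holomorphic, and let $a_n,b_n$ be bounded with $\inf|a_n-b_n|>0$. If $f_n$ takes the values $a_n$ and $b_n$ a bounded number of times, then $\{f_n\}$ is quasi-normal.
\item[(b)] {\rm(Rad\'o; \cite[Ch.~12]{Ru})} A continuous function on a domain that is holomorphic outside its zero set is holomorphic.
\item[(c)] {\rm(Hayman, Clunie; \cite[Thm.~3.8]{Ha})} If $g$ is entire, $k\ge2$ and $gg^{(k)}$ is zero-free, then $g=e^{az+b}$.
\item[(d)] {\rm(Tumura--Clunie; \cite[Thm.~3.9]{Ha})} Let $g$ be transcendental entire, and let $Q$ be a differential polynomial of degree less than $p$ with constant coefficients. If $g^p+Q[g]$ is zero-free, then it equals $(g+a)^p$ with $T(r,a)=S(r,g)$.
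\end{itemize}
\end{lem}

The next lemma describes the limit functions that occur in Section 4.

\begin{lem}\label{picard}
Let $g$ be entire of finite order, $\beta\ne0$ and $p,q\ge1$. Suppose that one of the functions
$$\text{\rm(a)}\quad (g^{(k)})^q-\beta g^p\ \text{ with }p>q,\qquad\quad\text{\rm(b)}\quad g^p(g^{(k)})^q-\beta$$
is zero-free or identically zero. Then $g^{(k)}\equiv0$.
\end{lem}

\begin{proof}
(a) If $g$ is a polynomial, it is constant by a comparison of degrees. Let $g$ be transcendental. The function in (a) does not vanish identically, since otherwise
$$(p-q)\,m(r,g)\le q\,m(r,g^{(k)}/g)+O(1)=O(\log r).$$
By Lemma \ref{classical}(d) it equals $-\beta e^{pP}$, where $P$ is a polynomial, $g=e^P+a$, and $a$ is a small entire function. This is a polynomial identity in $e^P$ with small coefficients. Its constant term gives $(a^{(k)})^q=\beta a^p$, so $a=0$ by what we have just shown. But then the identity reads $(g^{(k)})^q=0$, a contradiction.

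(b) We may take $\beta=1$. Put $\Psi=g^p(g^{(k)})^q$, $w=g'/g$ and $\kappa=p+q$. If $\Psi\equiv0$ we are done. If $\Psi$ were a non-zero constant, then $g=e^P$ with a polynomial $P$, which is impossible. So assume that $\Psi=1+e^H$ with a non-constant polynomial $H$.

We first show that
\begin{equation}\label{west}
\Psi\ne0\ \text{ and }\ |\Psi'/\Psi|\le1/r\ \text{ on }\Delta(z,r)\quad\text{imply}\quad|w(z)|\le C/r.
\end{equation}
Otherwise there are such disks with $r_j|w(z_j)|\to\infty$. Let $\zeta_j$ maximize $|w(\zeta)|(r_j/2-|\zeta-z_j|)$ on $\Delta(z_j,r_j/2)$, and put $w_j=w(\zeta_j)$. By Liouville's theorem, $w(\zeta_j+\xi/w_j)/w_j\Rightarrow1$. Hence $g(\zeta_j+\xi/w_j)/g(\zeta_j)\Rightarrow e^\xi$ and $\Psi(\zeta_j+\xi/w_j)/\Psi(\zeta_j)\Rightarrow e^{\kappa\xi}$. This contradicts $r_j|w_j|\to\infty$.

As $z\to\infty$ we have $H(z+\xi/H'(z))-H(z)\Rightarrow\xi$. So for large $|z|$, \eqref{west} gives
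\begin{align}
|w|&\le C|H'| &&\text{if }\operatorname{dist}\big(H,\pi i(2\mathbb Z+1)\big)\ge1,\label{w1}\\
|w|&\le C|H'|/|\re H| &&\text{if }\re H\le-1.\label{w2}
\end{align}
For \eqref{w2}, take $r$ to be a small multiple of $|\re H(z)|/|H'(z)|$.

Let $\re H(z_j)\to+\infty$. By \eqref{w1} and Liouville's theorem, a subsequence of $g(z_j+\xi/H'(z_j))/g(z_j)$ tends to some $e^{\lambda\xi}$. If $\lambda\ne0$, comparison with $\Psi=1+e^H$ gives $\lambda=1/\kappa$. For large $L$, each component of $\{\re H>L\}$ is mapped by $H$ conformally onto a half-plane. By connectedness, $w/H'$ tends in each component either to $0$ or to $1/\kappa$ as $\re H\to+\infty$.

In both cases $|g^{(k)}/g|\le C|H'|^k$ there. So the limit $0$ would give $\log|\Psi|\le o(\re H)$ along a curve $\operatorname{Im}H=\text{const}$, which is false. Therefore $g^{(k)}/(g(H')^k)\to\kappa^{-k}$. It follows that $|g|^\kappa=|\Psi|\,|g/g^{(k)}|^q$ is bounded on $\{\re H=L\}$ if $L$ is large.

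By \eqref{w1}, and the maximum principle on the sets excluded there, $g$ is bounded on $\{-1\le\re H\le L\}$. By \eqref{w2} it has polynomial growth on $\{\re H\le-1\}$. The Phragm\'en--Lindel\"of principle shows that $g$ is bounded on $\{\re H<L\}$. By Cauchy's estimate, $g^{(k)}\to0$ along the central ray of a sector in which $\re H\to-\infty$. So $\Psi\to0$ on this ray, whereas $1+e^H\to1$.
\end{proof}

\section{Proof of Theorem \ref{mero}}

Let $K$ be non-exceptional and $V\notin K$. We may write $R=\prod_{i=1}^m(y-y_i(x))$, where $m=\deg R$. Put
$$\sigma(x)=\max_i|y_i(x)|,\qquad\delta(x)=\max_{i,j}|y_i(x)-y_j(x)|,\qquad\ell(x)=\frac1m\sum_iy_i(x).$$
Since $K$ has at least two points at infinity, $\delta(x)\asymp\sigma(x)\asymp|x|$ for large $x$. The function $\ell$ is a polynomial of degree at most one, and
$$R=(y-\ell)^m+\sum_{j=2}^mb_j(x)(y-\ell)^{m-j},\qquad\deg b_j\le j,\qquad\delta\asymp\max_j|b_j|^{1/j}.$$

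Let $S$ be the finite zero set of $\delta$. For $c\in S$ put $t_c=\min_j(\operatorname{ord}_cb_j)/j$. The degree bounds give $\tau:=\sum_{c\in S}t_c\le1$, and
\begin{equation}\label{delta}
\delta(x)\asymp\max(1,|x|)^{1-\tau}\prod_{c\in S}|x-c|^{t_c}.
\end{equation}
Call $c\in S$ {\it axial} if $\ell(c)=0$. If $t_c=1$, then $K$ is a union of lines through $(c,\ell(c))$. So for axial $c$ we have $t_c<1$, and $\sigma(x)\asymp|x-c|^{t_c}$ near $c$. The function $\sigma$ vanishes only at axial points.

Let $d(x)=\operatorname{dist}(x,S)$, or $d(x)=1+|x|$ if $S$ is empty. Then $d\le C\delta$ and $\delta\le2\sigma$. Both $\delta$ and $\sigma$ change only by bounded factors on the disk $|x'-x|\le d(x)/2$.

Let $f$ omit $K$, and put $F=R(f,f^{(k)})$. Fix $N\in\mathbb N$ such that all $Nmt_c$ are integers, and define
$$E=F^{-N}\prod_{c\in S}(f-c)^{Nmt_c},\qquad\widetilde E=f^{Nm(1-\tau)}E,\qquad\theta=\max(|E|,|\widetilde E|).$$
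A pole of $f$ of order $j$ is a pole of $F$ of order $m(j+k)$. Hence $E$ and $\widetilde E$ are holomorphic and vanish at the poles of $f$. In particular, $\theta$ satisfies the maximum principle.

By \eqref{delta} we have $\theta\asymp(\delta(f)^m/|F|)^N$. So $\theta$ is large exactly when $\min_i|f^{(k)}-y_i(f)|/\delta(f)$ is small, and $\theta$ is small exactly when this quotient is large. In particular, where $\theta\ge\eta>0$ we have $f\notin S\cup\{\infty\}$ and
\begin{equation}\label{theta}
|f^{(k)}-\ell(f)|\le C_\eta\,\delta(f),\qquad|f^{(k)}|\le C_\eta\,\sigma(f).
\end{equation}
At points with $\theta>0$ we define a local scale $s\in(0,1]$ by
$$\frac1s=1+\sum_{j=1}^{k-1}\Big(\frac{|f^{(j)}|}{d(f)}\Big)^{1/j}+\Big(\frac{\sigma(f)}{d(f)}\Big)^{1/k}.$$
For a sequence $\{f_n\}$ we write $E_n$, $\theta_n$, $s_n$, and so on.

\step{Claim 1.} {\it There is $\eps>0$, depending only on $K$ and $k$, with the following property. Suppose that $f_n$ omits $K$ on $\Delta(z_n,r_n)$, that $\theta_n(z_n)\to\infty$, and that $r_n\le s_n(z_n)$. Then on $\Delta(z_n,\eps r_n)$ we have $\theta_n\to\infty$ uniformly, and $|f_n-f_n(z_n)|\le\frac12d(f_n(z_n))$ for large $n$.}

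\step{Proof of Claim 1.} Consider any $f$ omitting $K$ on $\Delta(z,r)$, with $\theta(z)\ge1$ and $r\le s(z)$. Put $x=f(z)$ and
$$u(\zeta)=\frac{f(z+r\zeta)-x}{d(x)},\qquad\psi(\zeta)=\frac{f^{(k)}(z+r\zeta)-\ell(x)}{\delta(x)},$$
$$R^*(U,Y)=\delta(x)^{-m}R\big(x+d(x)U,\ \ell(x)+\delta(x)Y\big).$$
For $|U|\le\frac12$, the roots of $R^*(U,\cdot)$ are uniformly bounded, and the diameter of the set of roots is uniformly bounded below. Thus the polynomials $R^*$ form a bounded set. Each of their limits has at least two distinct roots for every $|U|\le\frac12$.

We have $u(0)=0$, $|u^{(j)}(0)|\le1$ for $j<k$, and $|u^{(k)}|\le2(1+|\psi|)$. Let $\varrho(\zeta)$ be the infimum of $\int(1+|\psi|)\,|d\zeta|$ over all paths from $0$ to $\zeta$. Poles of $\psi$ are at infinite distance, so $B=\{\varrho\le\frac14\}$ is a compact subset of the unit disk without poles. Integrating along nearly minimal paths, we obtain
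\begin{equation}\label{plateau}
|u'|\le2(1+|\psi|)\quad\text{and}\quad|u|\le\tfrac12\qquad\text{on }B.
\end{equation}

Put $\mu=|\psi'|/(1+|\psi|)^2$. We assert that
\begin{equation}\label{mu}
(\tfrac14-\varrho)\,\mu\le C\quad\text{on }B,
\end{equation}
with $C$ depending only on $K$ and $k$. To prove this we use the selection argument of Brody and Zalcman in the path metric just introduced.

If \eqref{mu} fails, there is a sequence of such data for which the maximum of the left side tends to $\infty$. Let the maximum be attained at $\zeta_n$, and put
$$a_n=\frac1{1+|\psi_n(\zeta_n)|},\qquad\rho_n=\frac{a_n}{\mu_n(\zeta_n)},\qquad v_n(\xi)=a_n\psi_n(\zeta_n+\rho_n\xi).$$
Then $|v_n(0)|\le1$ and $|v_n'(0)|=1$. The length element becomes $(a_n+|v_n|)\,|d\xi|/\mu_n(\zeta_n)$. By maximality,
\begin{equation}\label{vn}
|v_n'|\le2(a_n+|v_n|)^2
\end{equation}
at every point that can be joined to $0$ by a path with $\int(1+|v_n|)\,|d\xi|\le T_n$, where $T_n=\frac12(\frac14-\varrho_n(\zeta_n))\mu_n(\zeta_n)\to\infty$.

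So a subsequence of $\{v_n\}$ converges near $0$. Let $\Omega$ be the maximal domain around $0$ on which $v_n$ tends to a holomorphic function $v$. Suppose that $\xi\in\Omega$ and $|v(\xi)|\le L$. By \eqref{vn}, the $v_n$ remain bounded on $\Delta(\xi,1/(4L+8))$, and by Vitali's theorem this disk lies in $\Omega$. Hence $v\to\infty$ at every finite boundary point of $\Omega$.

We apply Rad\'o's theorem near such a point to $1/v$, extended by $0$. It follows that $\C\setminus\Omega$ is discrete and that $v$ is a non-constant meromorphic function in $\C$. Each $v_n$ is the derivative of a meromorphic function, so its integrals over circles in $\Omega$ vanish. Therefore {\it $v$ has no simple poles}.

We may assume that $a_n\to a$. If $a=0$, then $|v'|\le2|v|^2$. So $1/v$ is entire with bounded derivative, hence linear, and $v$ has a simple pole. This is a contradiction.

Let $a>0$. By \eqref{plateau} we may assume that $u_n(\zeta_n+\rho_n\xi)$ tends on $\Omega$ to a constant $U_0$ with $|U_0|\le\frac12$, and that the $R_n^*$ converge. By Hurwitz's theorem, $v/a$ omits the roots of the limit polynomial at $U_0$. Thus $v$ omits two finite values and has only multiple poles, which contradicts the second main theorem. This proves \eqref{mu}.

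By \eqref{theta}, $\psi(0)$ is uniformly bounded. So \eqref{mu} gives $\eps>0$ such that $\psi$ is uniformly bounded on $|\zeta|\le2\eps$ and this disk lies in $B$. In the situation of Claim 1, the functions $R_n^*(u_n,\psi_n)$ are zero-free and uniformly bounded on this disk, and they tend to $0$ at the origin. By Hurwitz's theorem they tend to $0$ uniformly on $|\zeta|\le\eps$. Together with \eqref{plateau}, this proves the claim. \hfill$\square$

\medskip
From now on, $\{f_n\}$ is a sequence in $\Ma_k(K,D)$. Suppose that $z_n\to z^*\in D$ and $\theta_n(z_n)\to\infty$. After passing to a subsequence, we are in one of two situations:
\begin{itemize}
\item[(i)] $s_n(z_n)\to0$; we put $r_n=s_n(z_n)$ and $G=\C$;
\item[(ii)] $\inf s_n(z_n)>0$; we put $r_n=1$ and $G=D-z^*$.
\end{itemize}
Put $x_n=f_n(z_n)$. We may assume that $x_n$ converges in $\C\cup\{\infty\}$, and we choose
$$(c,A_n)=\begin{cases}(\lim x_n,\ d(x_n))&\text{if }d(x_n)\to0,\\(0,\ d(x_n))&\text{if }d(x_n)\to\infty,\\(0,\ 1)&\text{otherwise.}\end{cases}$$
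Let $d_*(w)=\lim d(c+A_nw)/A_n$, and let $Z$ be its zero set. Thus $d_*(w)=|w|$ in the first two cases and $d_*=d$ in the third.

\step{Claim 2.} {\it There are a holomorphic function $p$ on $G$ and a discrete set $X\subset G\setminus\{0\}$ such that, along a subsequence, on $G\setminus X$ we have $d_*(p)>0$ and
$$\theta_n(z_n+r_n\zeta)\Rightarrow\infty,\qquad\frac{f_n(z_n+r_n\zeta)-c}{A_n}\Rightarrow p(\zeta).$$
In situation {\rm(i)}, $p$ is a polynomial.}

\step{Proof of Claim 2.} We have $r_n^k\sigma(x_n)\le CA_n$. The behaviour of $\sigma$ near $S$ and near $\infty$ gives, locally uniformly in $w$,
\begin{equation}\label{force}
\limsup_{n\to\infty}\ r_n^k\,\sigma(c+A_nw)/A_n\le C(1+|w|)^\gamma
\end{equation}
with $\gamma=1$. In situation (i) we can take $\gamma<1$. Indeed, the left side then vanishes unless $A_n\to0$. If $A_n\to0$, it is $O(|w|^{t_c})$ for axial $c$ and $O(1)$ for non-axial $c$.

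By Claim 1, the asserted convergence holds near $0$ along a subsequence. Let $\Omega\subset G$ be the maximal domain around $0$ on which it holds with $d_*(p)>0$. By \eqref{theta} and \eqref{force},
\begin{equation}\label{pk}
|p^{(k)}|\le C(1+|p|)^\gamma\quad\text{on }\Omega.
\end{equation}
Claim 1, \eqref{force} and Vitali's theorem give the following extension property.
\begin{itemize}
\item[$(*)$] If $\zeta\in\Omega$, $d_*(p(\zeta))\ge\eta$ and $|p^{(j)}(\zeta)|\le1/\eta$ for $0\le j<k$, then $\Omega$ contains a disk about $\zeta$ whose radius depends only on $\eta$ and on a lower bound for $\operatorname{dist}(\zeta,\partial G)$.
\end{itemize}

We show that $d_*(p)\to0$ at every point of $G\cap\partial\Omega$. Suppose instead that $\zeta_j\in\Omega$, $\zeta_j\to\zeta^*\in G\cap\partial\Omega$ and $d_*(p(\zeta_j))\ge\eta$. Let $P_j$ be the Taylor polynomial of order $k-1$ of $p$ at $\zeta_j$.

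The polynomials $P_j-a$ with $a\in Z$ have at most $k|Z|$ zeros altogether, and none of them lies at $\zeta_j$. So there is a convex sector of fixed opening with vertex $\zeta_j$ whose rays make an angle bounded away from $0$ with the directions to all these zeros. Let $\zeta$ lie in this sector, let $\rho=|\zeta-\zeta_j|$, and let $a\in Z$. Factoring $P_j-a$, we find
$$|P_j(\zeta)-a|\ge M_a(\rho)/C,\quad\text{where}\quad M_a(\rho)=\max_{|\xi-\zeta_j|\le\rho}|P_j(\xi)-a|\ge\eta.$$
As long as $[\zeta_j,\zeta]\subset\Omega$ and $\rho$ is small, Taylor's formula and \eqref{pk} give
$$|p(\zeta)-P_j(\zeta)|\le C\rho^k\Big(1+\max_{[\zeta_j,\zeta]}|P_j|\Big)\le C_\eta\,\rho^kM_a(\rho).$$
Hence there is $\rho_0>0$, independent of $j$, such that $d_*(p)\ge\eta/C$ on all such segments of length at most $\rho_0$. (If $Z$ is empty, this is trivial.)

By Gronwall's inequality and $(*)$, these segments cannot reach $\partial\Omega$. So the sector, truncated at radius $\rho_0$, lies in $\Omega$. Along a subsequence, the truncated sectors have a common point. Starting from that point, Gronwall's inequality bounds $p,\dots,p^{(k-1)}$ at $\zeta_j$ independently of $j$. Now $(*)$ gives $\zeta^*\in\Omega$, a contradiction.

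If $Z$ is empty, it follows that $\Omega=G$. Otherwise we apply Rad\'o's theorem to $\prod_{a\in Z}(p-a)$, extended by $0$ outside $\Omega$. We conclude that $X=G\setminus\Omega$ is discrete and that $p$ extends holomorphically to $G$. In situation (i), \eqref{pk} and Taylor's formula give $M(r,p)\le Cr^k(1+M(r,p))^\gamma$ for $r\ge1$, with $\gamma<1$. So $p$ is a polynomial. \hfill$\square$

\medskip
In situation (ii), Claim 2 shows that $f_n$ converges outside a discrete subset of $D$, with limit $c$, $\infty$ or a translate of $p$. Our aim is to reach this situation. Fix $z_0\in D$.

\step{Case 1:} {\it Along a subsequence there are $\eps_0>0$ and $z_n\to z_0$ such that $L_n:=\theta_n(z_n)\to\infty$ and, at $z_n$,}
\begin{equation}\label{reg}
d(f_n)\ge\eps_0\quad\text{or}\quad|f_n^{(k)}|\ge\eps_0\,\sigma(f_n).
\end{equation}

As $x\to c\in S$, the ratios $|y_i(x)|/\sigma(x)$ have limits. We decrease $\eps_0$ so that it is smaller than all the positive ones among these limits. At points where $\theta_n\ge1$ and \eqref{reg} holds, we have
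\begin{equation}\label{scomp}
\frac1{s_n}\asymp1+\sum_{j=1}^{k}\Big(\frac{|f_n^{(j)}|}{d(f_n)}\Big)^{1/j}.
\end{equation}
This follows from \eqref{theta} and the fact that $\sigma/d$ is bounded where $d\ge\eps_0$.

Fix a closed disk in $D$ about $z_0$. Let $U_n$ be the compact set of its points at which $\theta_n\ge L_n$ and \eqref{reg} holds. Choose $z_n^*\in U_n$ maximizing
$$s_n(z)-|z-z_n|^2.$$
If $s_n(z_n^*)\not\to0$, we are in situation (ii) and the proof is finished.

So assume that $r_n=s_n(z_n^*)\to0$. Then $|z_n^*-z_n|\le\sqrt{r_n}$. Claim 2, applied at $z_n^*$, gives a polynomial $p$ and a discrete set $X$. Put
$$\omega=\sum_{j=1}^k\big(|p^{(j)}|/d_*(p)\big)^{1/j}.$$
Since $r_n/s_n(z_n^*)=1$, \eqref{scomp} shows that $\omega(0)>0$. So $p$ is not constant, and $\omega(\zeta)\to0$ as $\zeta\to\infty$.

Take a large circle $\Gamma$ about $0$ that avoids $X$. For large $n$, condition \eqref{reg} holds on $z_n^*+r_n\Gamma$. If $A_n\not\to0$, this is because $d_*(p)$ is large on $\Gamma$. If $A_n\to0$, join $\Gamma$ to $0$ by a path avoiding $X$. On the image of this connected set, $|f_n^{(k)}|/\sigma(f_n)$ is uniformly close to one of the limits above, so it never equals $\eps_0$. As it is at least $\eps_0$ at $z_n^*$, it is so everywhere on the set.

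By \eqref{scomp} we now have $s_n\ge2r_n$ on $z_n^*+r_n\Gamma$, provided that $\Gamma$ was chosen large enough. By the maximum principle, this circle contains a point $z$ with $\theta_n(z)\ge L_n$. Then $z\in U_n$, $s_n(z)\ge2r_n$ and
$$|z-z_n|^2\le|z_n^*-z_n|^2+O(r_n^{3/2}).$$
This contradicts the choice of $z_n^*$ and completes Case 1.

\medskip
We may now assume that Case 1 occurs for no subsequence. This means:
\begin{itemize}
\item[(N)] for each $\eta>0$ there is $L$ such that $d(f_n)+|f_n^{(k)}|/\sigma(f_n)<\eta$ at all points $z$ with $|z-z_0|\le1/L$ and $\theta_n(z)\ge L$, provided that $n\ge L$.
\end{itemize}

\step{Case 2:} {\it A subsequence of $\{\theta_n\}$ is bounded away from $0$ near $z_0$.}

By \eqref{theta}, the $f_n$ are holomorphic there and satisfy $|f_n^{(k)}|\le C(1+|f_n|)$. So Theorem \ref{A}(b) applies.

\step{Case 3:} {\it A subsequence of $\{\theta_n\}$ is bounded near $z_0$.}

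We may assume that $E_n$ and $\widetilde E_n$ converge on a disk about $z_0$. Suppose first that the two limits are not both identically zero. If $\tau<1$, then $f_n^{Nm(1-\tau)}=\widetilde E_n/E_n$, so $\{f_n\}$ is normal outside the common zeros of the limits. If $\tau=1$, then $S\neq\emptyset$ and $E_n=\widetilde E_n$. On compact sets without zeros of the limit, the $f_n$ with large $n$ are holomorphic, omit $S$, and satisfy the hypothesis of Theorem \ref{A}(b). So again $\{f_n\}$ is normal outside a discrete set.

Now suppose that $\theta_n\Rightarrow0$, and put $Y_n=f_n^{(k)}-\ell(f_n)$. Then
\begin{equation}\label{Y}
\delta(f_n)=o(|Y_n|)
\end{equation}
locally uniformly. Moreover $Y_n$ is zero-free, since $Y_n=\delta(f_n)=0$ would give a point of $K$.

We show that $\{Y_n\}$ is normal. Choose $\beta>k$ so large that $\beta/t_c-k\ge\beta$ for all axial $c$. If $\{Y_n\}$ is not normal, Lemma \ref{ZP} gives a non-constant limit of $\rho_n^{-\beta}Y_n(z_n+\rho_n\zeta)$. Consider a closed $\zeta$-disk without poles of this limit. By \eqref{Y} and \eqref{delta}, on this disk $f_n-c=o(\rho_n^{\beta/t_c})$ for some $c\in S$. By Cauchy's estimate, $f_n^{(k)}=o(\rho_n^{\beta/t_c-k})$ on a smaller disk. If $c$ is not axial, then $Y_n\to-\ell(c)\ne0$ there. If $c$ is axial, then $Y_n=o(\rho_n^\beta)$. Both conclusions are contradictions.

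So we may assume that $Y_n\Rightarrow Y$. If $Y\not\equiv\infty$, then by \eqref{Y} the $f_n$ are locally bounded outside the poles of $Y$. Let $Y\equiv\infty$. Since $1+|x|+|\ell(x)|\le C(1+\delta(x))$, \eqref{Y} gives $|f_n^{(k)}|\ge1+|f_n|$ near $z_0$ for large $n$. So Theorem \ref{A}(a) applies.

\step{Case 4:} {\it There are $z_n',z_n''\to z_0$ with $\theta_n(z_n')\to\infty$ and $\theta_n(z_n'')\to0$.}

This is the only remaining possibility, and we show that it contradicts (N). By (N), $f_n(z_n')$ is bounded, so $E_n(z_n')\to\infty$. Hence $\{E_n\}$ is not normal at $z_0$. Lemma \ref{ZP} gives $E_n(z_n+\rho_n\zeta)\Rightarrow h(\zeta)$ with a non-constant entire function $h$.

Put $g_n(\zeta)=f_n(z_n+\rho_n\zeta)$ and $W=\{h\ne0\}$. By \eqref{theta}, $|g_n^{(k)}|\le C\rho_n^k(1+|g_n|)$ on compact subsets of $W$. By (N), the $g_n$ are bounded on a disk where $|h|$ is large. By Gronwall's inequality, a subsequence converges on $W$, and its limit is a polynomial $P$. Again by (N), $d(P(\zeta))\to0$ whenever $h(\zeta)\to\infty$. So $P$ is a constant $c\in S$. This point is axial, since otherwise $|f_n^{(k)}|/\sigma(f_n)$ would tend to $1$ on $W$.

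Put $t=t_c$, and let $q$ be its denominator. Near $c$ we have $y_i(x)=(\beta_i+o(1))(x-c)^t$, where we may assume that $\beta_1\ne0$. The $\beta_i$, counted with multiplicity, are permuted by multiplication with $q$-th roots of unity. So $\prod_i|\eta-\beta_i|=Q(\eta^q)$ for a continuous function $Q$.

By \eqref{theta}, the functions
$$\Psi_n(\zeta)=\frac{(f_n^{(k)})^q}{(f_n-c)^{qt}}(z_n+\rho_n\zeta)$$
are holomorphic and locally bounded on $W$. We may assume that $\Psi_n\Rightarrow\Psi$. The definition of $E_n$ gives $|h|\,Q(\Psi)^N=C_0$ on $W$, with a constant $C_0>0$. Therefore $\Psi$ is not constant.

Since $\C\setminus W$ is discrete, Liouville's theorem shows that $\Psi$ takes values arbitrarily close to $\beta_1^q$. At such points $|h|$ is arbitrarily large, while $|f_n^{(k)}|/\sigma(f_n)\asymp|\Psi_n|^{1/q}$ is bounded away from $0$. This contradicts (N), and Theorem \ref{mero} is proved. \hfill$\blacksquare$

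\section{Proof of Theorems \ref{holo} and \ref{normal}}

In view of Theorem \ref{mero}, we may assume that $K$ is non-exceptional and $V\in K$. If $K$ contains two vertical lines, Montel's theorem gives normality. Otherwise $m=\deg_yR\ge1$, and we write
$$R=\Pi(x)\prod_{i=1}^m(y-y_i(x)).$$
Each root that is not identically zero is asymptotic to some $\beta x^t$ at $\infty$, and to some $\beta(x-c)^t$ at a finite point $c$. Here $\beta\ne0$, and we call the rational number $t$ its {\it exponent} there. We choose $c$ and $t$ as follows.

\step{Case 1:} Some root has an exponent greater than $1$ at $\infty$. Let $t$ be the smallest such exponent, and let $c=0$.

\step{Case 2:} Case 1 does not occur, and some root has a negative exponent at a finite point $c$. Let $t$ be the smallest exponent at $c$. Note that $\Pi(c)=0$.

\step{Case 3:} Neither case occurs. Then $\prod(y-y_i(x))$ is a polynomial of total degree $m$. Since $V\in K$, the curve contains a vertical line $x=c$. Since $K$ is not of type (E1), some root has an exponent $t\in[0,1)$ at $c$.

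\medskip
Replacing $f$ by $f-c$, we assume that $c=0$. Write $t=p/q$ in lowest terms with $q\ge1$, and put
$$\alpha=\frac k{1-t}.$$
So $\alpha<0$ in Case 1, and $0<\alpha<k$ in Case 2.

As $r\to0^+$, the polynomials $R(r^\alpha X,r^{\alpha-k}Y)$, divided by a suitable power of $r$, tend to a polynomial $R_0$. It is a monomial times a non-empty product of binomials. These have the form $Y^q-\beta X^p$ if $p\ge0$ and $X^{|p|}Y^q-\beta$ if $p<0$, with $\beta\ne0$.

Let $f_n\in\Ha_k(K,D)$ and $r_n\to0$. Hurwitz's theorem shows:
\begin{itemize}
\item[(H)] if $r_n^{-\alpha}f_n(z_n+r_n\zeta)\Rightarrow g$ with $g$ entire, then $R_0(g,g^{(k)})$ is zero-free or identically zero.
\end{itemize}

In Case 3 the $f_n$ are zero-free. If they were not normal, Lemma \ref{ZP} would give a limit $g=e^{a_1\zeta+a_0}$ with $a_1\ne0$ as in (H). Since $p\ne q$, each binomial in $R_0(g,g^{(k)})$ has zeros, and no factor vanishes identically. This contradicts (H), so the family is normal in Case 3.

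From now on we are in Case 1 or Case 2. By Lemma \ref{picard},
\begin{equation}\label{poly}
g^{(k)}\equiv0\quad\text{for every limit $g$ in (H) of finite order.}
\end{equation}
If $k=1$, then $\alpha<1$, and normality follows from Lemma \ref{ZP} and \eqref{poly}.

Let $b$ be the number of roots that are $O(|x|)$ at $\infty$. If $V$ is the only point at infinity, then $b=0$. If $b=0$, we are in Case 1 and $R_0(X,0)=\gamma X^a$ with $a\ge1$ and $\gamma\ne0$. If the family were not normal, Lemma \ref{ZP} and \eqref{poly} would give a non-constant polynomial $g$ with $R_0(g,g^{(k)})=\gamma g^a$. This contradicts (H).

If $K$ contains a vertical line, quasi-normality implies normality, because the functions omit a value. So both theorems will follow once we prove quasi-normality for $k\ge2$ and $b\ge1$.

In Case 2, put $M(x,y)=\Pi(x)y^b$; here $b=m$. In Case 1, put $M(x,y)=\gamma x^ay^b$, where $\gamma x^a$ is the leading term at $\infty$ of $\Pi(x)\prod(-y_i(x))$, the product being taken over the roots with exponent greater than $1$. In both cases $x$ divides $M$.

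\step{Claim 3.} {\it Suppose that $r_n\to0^+$ and $|A_n|r_n^{-\alpha}\to\infty$. After division by suitable constants and passage to a subsequence, the polynomials
$$R(A_nX,A_nr_n^{-k}Y)\quad\text{and}\quad M(A_nX,A_nr_n^{-k}Y)$$
have a common limit $\Pi_*(X)Y^b$, where $\Pi_*\not\equiv0$ and $\Pi_*(0)=0$.}

\step{Proof of Claim 3.} Put $x=A_nX$ and $y=A_nr_n^{-k}Y$, where $Y\ne0$ and $X$ lies outside a finite set that depends on the subsequence.

In Case 1 we have $A_n\to\infty$ and $|A_n|^{t-1}r_n^k\to\infty$. So $y_i(x)/y\to0$ for the $b$ roots of at most linear growth. By the minimality of $t$, $y/y_i(x)\to0$ for all other roots.

In Case 2 we have $y_i(x)/y\to0$ for all $i$. If $A_n\to0$, this holds because $|y_i(x)|\le C|x|^t$ and $|A_n|^{t-1}r_n^k\to0$. If $A_n$ has a non-zero limit in $\C\cup\{\infty\}$, it holds because $r_n\to0$ and $y_i(x)=O(|A_n|)$.

So $R/M\to1$ in both cases. Normalizing the coefficients of $M(A_nX,A_nr_n^{-k}Y)$ gives the claim. \hfill$\square$

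\medskip
For a holomorphic function $f$, let $\nu(z,r)$ be the mean, over $\vartheta\in[0,2\pi]$, of the number of solutions of $f=r^\alpha e^{i\vartheta}$ in $\overline{\Delta(z,r)}$. By Cartan's formula, this is the Riesz mass of $\log^+|r^{-\alpha}f|$ on that disk. Call the disk {\it crowded} if $\nu(z,r)>k-\frac12$.

A fixed $f$ has no crowded disks of arbitrarily small radius with centres in a compact set. Indeed, such disks could accumulate only if $\alpha>0$, and only at a zero of finite order $j\ge k>\alpha$. The level set $|f|=r^\alpha$ lies at distance $\asymp r^{\alpha/j}$ from this zero, which is much larger than $r$. So $f$ is injective on the disks in question, and they are not crowded.

Suppose that no subsequence of $\{f_n\}$ converges outside a discrete set in any neighbourhood of $z_0$. By Lemma \ref{classical}(a), $\nu_n(z_0,r)\to\infty$ for every fixed small $r$. So there are crowded disks for $f_n$ with centre $z_0$ and radii tending to $0$.

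We modify these disks as follows. Whenever a crowded disk of radius $r$ has its centre within $\sqrt r$ of the centre of a crowded disk of radius $r/2$, we pass to the latter. The total displacement tends to $0$ as $n\to\infty$, and the process stops by the previous observation. Let $\overline{\Delta(z_n,r_n)}$ be the final disk, and put
$$g_n(\zeta)=r_n^{-\alpha}f_n(z_n+r_n\zeta).$$
Then $\log^+|g_n|$ has mass greater than $k-\frac12$ on the closed unit disk. Also, $\log^+|2^\alpha g_n|$ has mass less than $k$ on every disk of radius $\frac12$ with centre in $|\zeta|\le r_n^{-1/2}$. By Lemma \ref{classical}(a), we may assume that $g_n$ converges outside a discrete set $T\subset\C$.

If the limit is finite, then $g_n\Rightarrow g$ in all of $\C$. The mass bound gives $T(r,g)=O(r^2)$, so $g$ is a polynomial of degree less than $k$ by \eqref{poly}. Then $\log^+|g|$ has total mass at most $k-1$. This is impossible, since its mass on the closed unit disk is at least $k-\frac12$.

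Hence $g_n\Rightarrow\infty$ on $\C\setminus T$. Choose a circle $\Gamma$ that surrounds the closed unit disk and avoids $T$. By Rouch\'e's theorem, $g_n$ takes every value of modulus $1$ inside $\Gamma$ as often as it takes the value $0$. So {\it $g_n$ has at least $k$ zeros inside $\Gamma$} for large $n$.

We now rescale the logarithmic derivative $w_n=g_n'/g_n$, an idea taken from \cite{Be,BL}. On compact subsets of $\C\setminus T$, Harnack's inequality gives $|w_n|\le C\log|g_n|$. Suppose that $\zeta_n$ stays in such a set, that $\rho_n\to0$, and that $\rho_n|w_n(\zeta_n)|$ is bounded away from $0$. Then $|g_n(\zeta_n)|\rho_n^{-\alpha}\to\infty$. Consequently
\begin{equation}\label{super}
\text{Claim 3 applies at the scale $r_n\rho_n$ with $A_n=f_n(z_n+r_n\zeta_n)$.}
\end{equation}

\step{Claim 4.} {\it The sequence $\{w_n\}$ is normal in $\C\setminus T$.}

\step{Proof of Claim 4.} Otherwise Lemma \ref{ZP} gives $\rho_nw_n(\zeta_n+\rho_n\xi)\Rightarrow W(\xi)$, where $W$ is entire and non-constant. After a translation we may assume that $W(0)\ne0$. Then
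$$g_n(\zeta_n+\rho_n\xi)/g_n(\zeta_n)\Rightarrow\varphi(\xi)=\exp\int_0^\xi W.$$
By \eqref{super} and Hurwitz's theorem, $\Pi_*(\varphi)(\varphi^{(k)})^b$ is zero-free or identically zero. The function $\varphi$ is zero-free and non-constant, so it is not a polynomial. Hence $\varphi^{(k)}$ is zero-free. By Lemma \ref{classical}(c), $W$ is constant, a contradiction. \hfill$\square$

\medskip
Suppose first that a subsequence of $\{w_n\}$ has a finite limit, and fix $\zeta_0\notin T$. Then a subsequence of $g_n/g_n(\zeta_0)$ converges on $\C\setminus T$, and hence on $\C$. Its limit is an entire function $\varphi\not\equiv0$ with at least $k$ zeros. We apply Claim 3 at the scale $r_n$ with $A_n=f_n(z_n+r_n\zeta_0)$. Since $\Pi_*(0)=0$, the function $\Pi_*(\varphi)(\varphi^{(k)})^b$ has a zero, so it vanishes identically. Thus $\varphi$ is a non-zero polynomial of degree less than $k$ with at least $k$ zeros, which is absurd.

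It remains to consider the case $w_n\Rightarrow\infty$ on $\C\setminus T$. Let $\zeta_n\in\Gamma$ be arbitrary, and put $\rho_n=1/|w_n(\zeta_n)|$. Harnack's inequality gives $|w_n'/w_n|\le C\log|w_n(\zeta_n)|$ near $\zeta_n$. So, along a subsequence,
$$g_n(\zeta_n+\rho_n\xi)/g_n(\zeta_n)\Rightarrow\varphi(\xi)=e^{\omega\xi}\quad\text{with }|\omega|=1.$$
By \eqref{super} and Hurwitz's theorem, $\Pi_*(\varphi)(\varphi^{(k)})^b$ is zero-free. Since the points $\zeta_n$ were arbitrary, Claim 3 shows that
$$\frac{R(f_n,f_n^{(k)})}{M(f_n,f_n^{(k)})}\to1\quad\text{uniformly on }z_n+r_n\Gamma.$$
The denominator has zeros inside this circle, because $f_n$ has zeros there and $x$ divides $M$. By Rouch\'e's theorem, so does the numerator. This contradicts the assumption that $f_n$ omits $K$, and Theorems \ref{holo} and \ref{normal} are proved. \hfill$\blacksquare$

\end{document}
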